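# Integral cohomology rings of extended powers and of free infinite loop spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the integral cohomology of the extended powers of any space of finite type, with its cup and transfer products. The case of a point gives the integral cohomology rings of all symmetric groups. At each prime the answer is expressed through an explicit free commutative differential graded algebra, whose coproduct has a closed formula. The proof combines known mod-$p$ calculations with a new lifting theorem for maps of free $E_\infty$-algebras. We then treat sign coefficients and free infinite loop spaces.

## 1. Introduction

The homology of the symmetric groups $\mathcal S_n$ underlies the theory of power operations. Nakaoka computed it over a field [Nak61]. For the extended powers $\tilde D_nX=E\mathcal S_n\times_{\mathcal S_n}X^n$ and the free infinite loop space $QX$, both the mod-$p$ homology and its Bockstein spectral sequence appear in [CLM76]; see also Mann's study of symmetric groups at odd primes [Man78]. So the integral cohomology *groups* have long been known.

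Products are harder. Using the transfer product of Strickland and Turner [ST97], Giusti, Salvatore and Sinha [GSS12] and Guerra [Gue17] described the mod-$p$ cohomology of all symmetric groups as one Hopf ring. Guerra, Salvatore and Sinha [GSS24] did the same for extended powers of any space. These descriptions need field coefficients. Over the integers there is no Künneth isomorphism and there is torsion of every order. The Bockstein spectral sequence gives a product of two classes of order $p^r$ only up to multiples of $p$.

C. B. Thomas computed the integral ring of $\mathcal S_4$ [Tho74]. Related work includes Totaro's on Chow rings of symmetric groups [Tot99], Gugnin's on symmetric products modulo torsion [Gug15], and the partition rings of Mehrle, Rose and Stapleton [MRS26], which axiomatize transfer products without a Künneth isomorphism. We know of no earlier determination of the rings $H^*(\mathcal S_n;\mathbb Z)$ for general $n$.

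Here we carry the calculation of [GSS24] from $\mathbb F_p$ to $\mathbb Z$, for every $n$ and every $X$ of finite type, including the prime two. Roughly, the mod-$p$ formula for the diagonal on half of the homology generators may be read with integer coefficients, and the differential then forces everything else. No Adem relations appear in the answer.

Two ideas are borrowed. Assembling integral chains from two-cell complexes goes back to Cartan [Car55]. Reaching higher torsion by Pontrjagin powers is due to E. Thomas in cohomology [Tho57] and to Madsen in the homology of infinite loop spaces [Mad75b]; compare the Bockstein formulas of [Bro61, May70]. Our contribution is to show that these powers, together with mod-$p$ homology, control entire chain maps, and that they may be computed in a strictly commutative algebra.

The main results are Theorems 2.5–2.7, followed by an additive basis and its multiplication rule. Section 3 puts the mod-$p$ input in the form we need, and Section 4 proves the main results. Section 5 gives closed formulas for symmetric groups, and treats sign coefficients and $QX$.

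Two questions are left open. We give bases and structure constants, but not minimal presentations of the individual rings. We also do not compute the divided power operations which [GSS24] defines by transfers from wreath products.

## 2. A differential graded model for extended powers

### 2.1. Preliminaries

Fix a prime $p$ and let $R=\mathbb Z_{(p)}$. We work in the derived category $\mathcal D$ of $R$. Write $hK=H_*(K\otimes^L\mathbb F_p)$, with Bockstein $\beta$. Coboundaries and products on dual complexes are defined by transposition, without additional signs.

**Definition 2.1.** A **cell** is a complex $R[q]$. The **Moore complex** $M(q,p^r)$ of **order** $p^r$, $r\ge1$, has a **top** generator $b$ of degree $q$ and a bottom generator $a$, with $db=p^ra$. It is **even** if $q$ is even. A complex is **minimal** if it is a direct sum of cells and Moore complexes.

Evaluation on $b$ identifies maps $M(q,p^r)\to C$ in $\mathcal D$ with classes in $H_q(C;\mathbb Z/p^r)$.

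**Lemma 2.2.** *Let $L$ be a complex of free modules whose differential is divisible by $p^r$. Then $M(q,p^r)\otimes L$ is a direct sum of Moore complexes of order $p^r$, with tops $b\otimes l$ for $l$ in a basis of $L$.*

*Proof.* The elements $b\otimes l$ and $p^{-r}d(b\otimes l)=a\otimes l\pm b\otimes p^{-r}dl$ form a basis. ∎

Let $\operatorname{Sym}$ denote the free graded commutative algebra, with odd elements squaring to zero. For $M=M(q,p^r)$ and $n\geq1$, the complex $\operatorname{Sym}^nM$ is a Moore complex. If $q$ is odd it has top $ba^{n-1}$ and order $p^r$. If $q$ is even it has top $b^n$ and order $p^{r+v_p(n)}$. Hence tensor products and symmetric algebras of minimal complexes are minimal.

Put $D_nK=(K^{\otimes n})_{h\mathcal S_n}$. The free $E_\infty$-algebra on $K$ is $\mathbb PK=\bigoplus_nD_nK$, and we call $n$ the **component**.

Let $X$ be a CW complex of finite type. Choose a minimal model $K$ of $C_*(X;R)$ and a chain map $K\to K\otimes K$ representing the diagonal. Then $\mathbb PK\simeq\bigoplus_nC_*(\tilde D_nX;R)$. The cup product and the transfer product $\odot$ are dual to maps
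$$\Delta_\cdot,\ \Delta_\odot\colon\mathbb PK\to\mathbb PK\otimes\mathbb PK.$$
Both are $E_\infty$-maps. The first extends the diagonal of $K$. The second extends $x\mapsto x\otimes1+1\otimes x$, because the components of $D_nK\to D_n(K\oplus K)$ are the sums over cosets of $\mathcal S_i\times\mathcal S_{n-i}$ which define the transfers.

### 2.2. The algebra of columns

Let $K$ be minimal, bounded below and of finite type. Let $A=(hK)^\vee$, with basis $\mathcal B$ dual to that of $K$. In the case above, $A=H^*(X;\mathbb F_p)$. For $k\ge1$ we define a graded vector space $\mathcal A_k$, adapted from [GSS24], by listing its **basis monomials**.

* For $p=2$ they are $\xi_1^{e_1}\cdots\xi_k^{e_k}\otimes x$ with $x\in\mathcal B$. The $\xi_i$ commute, and $|\xi_i|=2^k-2^{k-i}$.
* For $p$ odd they are $\xi_1^{e_1}\cdots\xi_k^{e_k}\tau_S\lambda_k^\varepsilon\otimes x$ with $x\in\mathcal B$, $S\subseteq\{1,\dots,k\}$, $\varepsilon\in\{0,1\}$ and $|S|+\varepsilon\equiv|x|\pmod 2$. Here $\tau_S$ is the increasing product of the $\tau_i$, $i\in S$. The $\xi_i$ are central, distinct letters among $\tau_1,\dots,\tau_k,\lambda_k$ anticommute, $\tau_i^2=0$ and $\lambda_k^2=\xi_k$. The degrees are
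$$|\xi_i|=2(p^k-p^{k-i}),\qquad|\tau_i|=p^k-2p^{k-i},\qquad|\lambda_k|=p^k-1.$$

In both cases $|\alpha\otimes x|=|\alpha|+p^k|x|$. A product on $A$ gives the product $(\alpha\otimes x)(\alpha'\otimes x')=\alpha\alpha'\otimes xx'$ on $\mathcal A_k$, with no further sign.

**Definition 2.3.** A **column** $m$ of **level** $\ell(m)=k\ge1$ is a basis monomial of $\mathcal A_k$ containing a letter of index $k$. The columns of level $0$ are the elements of $\mathcal B$. Thus every basis monomial of $\mathcal A_k$ names a column of level at most $k$.

Certain columns $m$ of level $k\geq1$ are called **upper**, and have a partner $m^-$.

* For $p$ odd, $m$ is upper if $k\notin S$. Writing $m=\xi_1^{e_1}\cdots\xi_{k-1}^{e_{k-1}}\tau_S\lambda_k^j\otimes x$, we obtain $m^-$ by replacing $\lambda_k^j$ with $\tau_k\lambda_k^{j-1}$.
* For $p=2$, $m$ is upper if $k\ge2$ and $e_{k-1}$ is even, or if $k=1$ and $e_1+|x|$ is even. Then $m^-=m\xi_{k-1}/\xi_k$, where $\xi_0=1$.

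An upper column is **exceptional** if $p=2$ and $e_k=1$.

The non-exceptional columns of positive level fall into pairs $m,m^-$.

**Definition 2.4.** Let $V$ be the direct sum of $K$ and, for each non-exceptional upper column $m$, a Moore complex
$$dz_m=p\,z_{m^-}.$$
Set $\Omega=\Omega(K)=\operatorname{Sym}V$. For $m\in\mathcal B$ let $z_m$ be the corresponding generator of $K$, and for exceptional $m$ set $z_m=0$ in $\Omega$. The generator $z_m$ has component $p^{\ell(m)}$, and its degree is that of $m$ at level $\ell(m)$. Write $\Omega_n$ for component $n$.

When $K$ models $X$, define maps of differential graded algebras $\psi,\nabla\colon\Omega\to\Omega\otimes\Omega$ as follows. For $v\in V$ put $\nabla v=v\otimes1+1\otimes v$. On $K$ let $\psi$ be the diagonal. For a non-exceptional upper column $m$ of level $k$, put
$$\psi(z_m)=\sum_{m',m''}c^m_{m',m''}\;z_{m'}^{\,p^{k-\ell(m')}}\otimes z_{m''}^{\,p^{k-\ell(m'')}},\qquad\psi(z_{m^-})=\frac1p\,d\psi(z_m).\tag{1}$$
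The sum runs over basis monomials of $\mathcal A_k$, and $c^m_{m',m''}$ is any integer lifting the coefficient of $m$ in $m'm''$. We lift $0$ to $0$.

The division is possible because $d$ is divisible by $p$.

### 2.3. Statement of main results

**Theorem 2.5.** *There is a component-preserving split surjection*
$$f\colon\bigoplus_nC_*(\tilde D_nX;R)\to\Omega$$
*in $\mathcal D$ which takes the Pontrjagin product to the product of $\Omega$ and satisfies*
$$(f\otimes f)\Delta_\cdot=\psi f,\qquad(f\otimes f)\Delta_\odot=\nabla f.$$
*For $p$ odd, $f$ is an isomorphism. For $p=2$ its fibre is a sum of Moore complexes of order two, and these identities together with mod-two homology determine all three structure maps up to chain homotopy.*

**Theorem 2.6.** *Let $p$ be odd and let $R'$ be any commutative $\mathbb Z_{(p)}$-algebra. Then*
$$H^*(\tilde D_nX;R')\cong H^*(\operatorname{Hom}_R(\Omega_n,R')).$$
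*Cup product is dual to $\psi$, transfer product is dual to $\nabla$, and restriction to $\tilde D_iX\times\tilde D_{n-i}X$ is dual to the product of $\Omega$.*

For $p=2$ let $\mathcal H=\bigoplus_nH^*(\tilde D_nX;\mathbb F_2)$. Its products and $Sq^1$ are given explicitly by Proposition 3.2. An $R$-valued cochain $\phi$ on $\Omega_n$ has a mod-two reduction $\bar\phi\in\mathcal H$, through the quotient map of Lemma 3.3.

**Theorem 2.7.** *The group $\bigoplus_nH^*(\tilde D_nX;\mathbb Z_{(2)})$ is obtained from*
$$G=\bigoplus_nH^*(\operatorname{Hom}(\Omega_n,\mathbb Z_{(2)}))$$
*by adjoining classes $\partial y$ of degree $|y|+1$, additive in $y\in\mathcal H$, subject only to*
$$\partial Sq^1y=0,\qquad\partial\bar\phi=[\tfrac12\,\phi\circ d].$$
*On $G$ the cup and transfer products are dual to $\psi$ and $\nabla$. If $\bullet$ is either product, then for $\alpha\in G$,*
$$\alpha\bullet\partial y=\partial(\bar\alpha\bullet y),\qquad\partial y\bullet\partial y'=\partial(Sq^1y\bullet y').$$

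These theorems give the integral rings. In each degree, $H^*(\tilde D_nX;\mathbb Z)$ consists of the families of $p$-local classes having a common image in $H^*(X^n;\mathbb Q)$. That image is found by restricting along the multiplication $K^{\otimes n}\to\Omega_n$. For symmetric groups, in positive degrees, one simply sums over primes.

### 2.4. Additive basis and structure constants

The complex $\Omega$ is the direct sum of the finite tensor products $T=\bigotimes_M\operatorname{Sym}^{n_M}M$, where $M$ runs over the cells and Moore complexes of $V$. A nonzero $T$ without Moore factors is a cell, and contributes a copy of $R$ to cohomology.

Otherwise, move a Moore factor of least order $p^r$ to the front, and write its differential as $db=p^ra$. For each monomial $l$ in the other factors define the cocycle
$$\phi_l=p^{-r}(al)^\vee\circ d.$$

**Proposition 2.8.** *The cohomology of $T$ is free over $\mathbb Z/p^r$ on the $\phi_l$. For cocycles $\phi,\phi'$ on $\Omega_n$, the coefficient of $\phi_l$ in their cup product is*
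$$(\phi\otimes\phi')(\psi(bl))\bmod p^r.$$
*The same holds for the transfer product, with $\nabla$ in place of $\psi$.*

*Proof.* By Lemma 2.2, evaluation modulo $p^r$ on the elements $bl$ identifies the cohomology of $T$ with a free $\mathbb Z/p^r$-module. Moreover $\phi_l(bl')=\delta_{l,l'}$. ∎

*Remark 2.9.* Take $X$ to be a point and $p=2$, and write $w_i=z_{\xi_1^i}$. Then $d(w_2^2)=4w_1w_2$ gives the familiar $\mathbb Z/4\subset H^4(\mathcal S_4;\mathbb Z)$. Since $\psi(z_{\xi_1^2\xi_2^2})$ contains $w_2^2\otimes z_{\xi_2^2}$, the element $\psi(z_{\xi_1^3\xi_2})$ contains $2w_1w_2\otimes z_{\xi_2^2}$. Such terms are invisible with field coefficients.

## 3. Mod-$p$ homology in terms of columns

Apart from Lemma 3.3, this section rearranges known calculations.

### 3.1. Dyer–Lashof operations and their duals

We recall the following from [CLM76, I.1 and I.4] and [BMMS86, III.1 and IX.2]. The mod-$p$ homology of an $E_\infty$-algebra has natural linear operations $Q^s$, and $\beta Q^s$ for $p$ odd. They satisfy Cartan formulas and include the $p$-th power. For $p=2$ write $Q_iy=Q^{i+|y|}y$. Then
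$$Q_0y=y^2,\qquad\beta Q_iy=(i+|y|+1)Q_{i-1}y,\qquad Q_1(x\otimes y)=Q_1x\otimes y^2+x^2\otimes Q_1y.\tag{2}$$

Let $W_k(K)\subset hD_{p^k}K$ be spanned by the $k$-fold composites of operations on $W_0(K)=hK$. Then $W_k(K)=\bigoplus_qW_k(R[q])\otimes h_qK$, and for $k\geq1$ the Bockstein acts through the first factor. The algebra $h\mathbb PK$ is free graded commutative, or polynomial if $p=2$. It is generated by $W_0$ together with any complement in each $W_k$ to the $p$-th powers of elements of $W_{k-1}$.

The identifications $R[q+q']=R[q]\otimes R[q']$ make $\bigoplus_qW_k(R[q])^\vee$ an algebra.

**Theorem 3.1** ([Mad75a], [CLM76, I.3.7], [GSS24, §3.2]; compare [Mui75]). *For $k\ge1$ this algebra is $\mathcal A_k$ for the Laurent ring $A=\mathbb F_p[u^{\pm1}]$, $|u|=1$. For $q$ even, or $p=2$, the class $1\otimes u^q$ is dual to the $p^k$-th power of the generator.*

For $p$ odd this is usually stated for the corresponding quotient of $H^*(\mathcal S_{p^k};\mathbb F_p\oplus\mathrm{sgn})$. That quotient is free graded commutative on untwisted classes $\xi_1,\dots,\xi_{k-1}$ and twisted classes $\lambda_k,\tau_1,\dots,\tau_k$. To obtain our form, multiply the twisted generators by the Thom class of $D_{p^k}R[1]$. This class has odd degree, so the resulting generators anticommute. Its square is $\pm1\otimes u^2$, and we absorb the sign into $\xi_k$.

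For general $K$, let $\alpha\otimes x$ be the pullback of $\alpha\otimes u^{|x|}$ along $x\colon K/p\to\mathbb F_p[|x|]$. By linearity and naturality this identifies $W_k(K)^\vee$ with $\mathcal A_k$, compatibly with the products induced by any map $K\to K'\otimes K''$.

### 3.2. Generators, Bocksteins and coproducts

For a column $m$ of level $k$, let $\bar z_m\in W_k(K)$ be the dual basis element.

**Proposition 3.2.** *After the generators in Theorem 3.1 are rescaled, the following hold.*

1. *The $\bar z_m$ freely generate $h\mathbb PK$.*
2. *A basis monomial $m$ of $\mathcal A_k$ has dual basis element $\bar z_m^{\,p^{k-\ell(m)}}$.*
3. *If $m$ is upper and not exceptional, then $\beta\bar z_m=\bar z_{m^-}$.*
4. *For $p=2$, the operation $Q_1$ is a bijection from the odd-degree generators to the exceptional generators, and $\beta Q_1w=w^2$ for each odd-degree generator $w$.*
5. *Every $\bar z_m$ is primitive for $\Delta_\odot$. At positive levels, $\Delta_\cdot\bar z_m$ is given by the first formula of (1).*

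*Proof.* It suffices to treat the universal algebra of Theorem 3.1. For $p$ odd, each of $\xi_i$, $\tau_i\tau_j$ ($i\ne j$) and $\tau_i\lambda_k$ has degree at least $p^k$. Consider the basis monomials $\alpha\otimes u^q$.

* For $q$ odd and $|\alpha|\le p^k$, the only possibilities are $\alpha=\tau_i,\lambda_k$.
* For $q$ even and $|\alpha|<2p^k$, they are $\alpha=1,\xi_i,\tau_i\tau_j,\tau_i\lambda_k$.

For $p=2$ and $|\alpha|<2^k$ they are $1$ and the $\xi_i$. In particular, for fixed $q$, each algebra generator is alone in its degree.

Let $\rho\colon W_k^\vee\to W_{k-1}^\vee$ be dual to the $p$-th power. It is multiplicative, since coproducts preserve $p$-th powers. It kills $\xi_k\otimes1$, $\tau_k\otimes u$ and $\lambda_k\otimes u$, whose degrees are prime to $p$. The $p$-th power is injective in even degrees, and in all degrees if $p=2$. So by induction on $k$ we may rescale to make $\rho$ preserve $\xi_i\otimes1$ and $\tau_i\otimes u$ for $i<k$. Then $\rho$ kills the columns of level $k$ and preserves the other basis monomials. This proves statements 1 and 2. Statement 5 follows by transposition for $\Delta_\cdot$, and by linearity of the operations for $\Delta_\odot$.

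The dual Bockstein is a derivation. For $p$ odd, the $k$-fold iterate of the lowest operation on an odd class has nonzero Bockstein. We may therefore scale $\tau_k$ so that $\beta(\tau_k\otimes u)=\lambda_k\otimes u$. The lists above show that $\beta$ kills the other generators. For $p=2$ and $k\ge2$, formula (2) gives $\beta\xi_{k-1}=\xi_k$, and hence $\beta\xi_k=0$. The other generators are killed for degree reasons. For $p=2$ and $k=1$, use (2) directly. Transposing gives statement 3.

Finally let $p=2$, and let $\rho'$ be dual to $Q_1\colon W_{k-1}\to W_k$. By (2),
$$\rho'(\alpha\alpha')=\rho'(\alpha)\rho(\alpha')+\rho(\alpha)\rho'(\alpha').$$
It vanishes in even degrees, and $\rho'(\xi_k)=\xi_{k-1}$ because $Q_1^k\ne0$. Thus $\rho'(m)=m\xi_{k-1}/\xi_k$ if $e_k=1$, and $\rho'(m)=0$ otherwise. Hence $Q_1\bar z_{m^-}=\bar z_m$ for exceptional $m$. These $m^-$ are exactly the columns of odd degree, which proves statement 4. ∎

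For an $E_\infty$-algebra $C$, define an ideal $I(C)\subset hC$. It is zero for $p$ odd. For $p=2$ it is generated by $y^2$ and $Q_1y$ for all $y$ of odd degree.

**Lemma 3.3.** *The ideal $I=I(\mathbb PK)$ is $\beta$-stable and $\beta$-acyclic. The assignment $\bar z_m\mapsto z_m$ identifies $h\mathbb PK/I$ with $\Omega/p$.*

*Proof.* Only $p=2$ needs attention. An odd monomial has an odd generator as a factor. So by (2), $I$ is generated by $w^2$ and $Q_1w$ for the odd generators $w$. This identifies the quotient.

Let $T$ be the subalgebra generated by these elements. As a complex under $\beta$ it is
$$\bigotimes_w\bigl(\mathbb F_2[w^2]\otimes\langle1,Q_1w\rangle\bigr),$$
so its augmentation ideal $T^+$ is acyclic. The algebra $h\mathbb PK$ is free over $T$, and $I=T^+h\mathbb PK$. Filter $h\mathbb PK$ by the $T$-submodules generated by components at most $n$. This filtration is $\beta$-stable and finite in each component. It induces a filtration of $I$ with acyclic quotients $T^+\otimes(h\mathbb PK/I)_n$. ∎

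## 4. Lifting to integral chains

### 4.1. Elementary complexes

Call a complex **elementary** if it is isomorphic in $\mathcal D$ to a sum of Moore complexes of order $p$, or equivalently to a graded $\mathbb F_p$-vector space. The tensor product of an elementary complex with any complex is elementary.

The modules $hE$, for $E$ elementary, are exactly the $\beta$-acyclic modules over $\mathbb F_p[\beta]/\beta^2$. They are both projective and injective.

**Lemma 4.1.** *If $K$ or $L$ is elementary, then $h$ is a bijection from maps $K\to L$ in $\mathcal D$ to $\beta$-linear maps $hK\to hL$.*

*Proof.* For $K=M(q,p)$ both sides are $h_qL$, and the case of elementary $K$ follows by taking sums. Suppose $L$ is a graded vector space $U$. By adjunction, maps $K\to U$ are linear maps $hK\to U$. Projection to the bottom generators identifies $\beta$-linear maps $hK\to hL$ with the same set, since the top coordinate of the image of $y$ is the bottom coordinate of the image of $\beta y$. ∎

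Consequently any $\beta$-acyclic submodule or quotient of $hK$ is realized by an elementary direct summand of $K$.

### 4.2. Pontrjagin powers

Let $L(K)\subset hD_pK$ be spanned by the image of $h(K^{\otimes p})$ and, when $p=2$, by the $Q_1y$ with $y$ odd. This is a natural $\beta$-stable subspace. As $y$ runs over a basis of $hK$, the quotient has a basis consisting of pairs joined by $\beta$:

* $(Q^sy,\beta Q^sy)$ with $2s>|y|$, for $p$ odd;
* $(Q_iy,Q_{i-1}y)$ with $i\ge2$ and $i\equiv|y|\pmod2$, for $p=2$.

So the quotient map is realized by a split surjection $\nu\colon D_pK\to N(K)$ with $N(K)$ elementary. Let $\kappa\colon F(K)\to D_pK$ be its fibre. Lemma 4.1 gives the criterion
$$t\colon T\to D_pK\text{ factors through }\kappa\iff\operatorname{im}h(t)\subset L(K).\tag{3}$$
In particular $K^{\otimes p}\to D_pK$ factors through $\kappa$. So does $D_p(g)\kappa$ for every $g\colon K'\to K$.

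Let $M$ be a cell or a Moore complex, and let $\eta\colon D_pM\to\operatorname{Sym}^pM$ be the natural map. Then $h(\eta\kappa)$ is onto. Its kernel is zero for $p$ odd. For $p=2$ the kernel is spanned by $y^2$ and $Q_1y$ with $y$ odd, so it is acyclic. Lemma 4.1 and Nakayama's lemma give a splitting
$$F(M)\cong\operatorname{Sym}^pM\oplus J(M),$$
in which $\eta\kappa$ is the projection and $J(M)$ is elementary. Fix the inclusion $j$ of the first summand.

**Definition 4.2.** Let $C$ be an $E_\infty$-algebra, with structure map $\theta\colon D_pC\to C$. The **Pontrjagin power** of $g\colon M\to C$ is
$$\mathfrak Pg=\theta D_p(g)\kappa j\colon\operatorname{Sym}^pM\to C.$$

By a **ring** we now mean a commutative monoid in $\mathcal D$. Its homology with coefficients in any $\mathbb Z/p^r$ is a graded commutative ring.

**Lemma 4.3.** *Let $f\colon C\to B$ be a ring map such that $hf$ kills $I(C)$. Then*
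$$f\theta D_p(g)\kappa=f\,\mathfrak P(g)\,\eta\kappa.$$
*In particular, the $p$-fold product of $fg$ is the composite of $M^{\otimes p}\to\operatorname{Sym}^pM$ with $f\mathfrak Pg$.*

*Proof.* The left side kills $hJ(M)$, so it vanishes on $J(M)$ by Lemma 4.1. On the other summand the identity is the definition. The last claim follows from (3). ∎

A **strict algebra** is a graded commutative differential $R$-algebra which is minimal as a complex. It is an $E_\infty$-algebra whose structure map factors through $\operatorname{Sym}^p$. Thus, for a chain map $g$, the power $\mathfrak Pg$ is $\operatorname{Sym}^pg$ followed by multiplication. Odd elements square to zero, also after reduction mod $p$, and $Q_1=0$ when $p=2$.

**Definition 4.4.** Let $f\colon C\to B$ be a ring map from an $E_\infty$-algebra to a strict algebra. For $g\colon K\to C$ put
$$U_g=f\theta D_p(g),\qquad V_g=\theta D_p(fg).$$
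Call $g$ **good** if $U_g\kappa=V_g\kappa$. Call $f$ **compatible** if $\mathrm{id}_C$ is good.

A class of maps into $C$ is **saturated** if it is closed under precomposition, under sums $(g_i)\colon\bigoplus K_i\to C$, and under products $gg'\colon K\otimes K'\to C$.

**Lemma 4.5.** *The good maps form a saturated class.*

*Proof.* Closure under precomposition follows from (3).

For $K=\bigoplus K_i$ we have $D_pK=\bigoplus D_pK_i\oplus Z$. The mixed terms $Z$ are homotopy orbits for groups of order prime to $p$, so $Z\to D_pK$ factors through $K^{\otimes p}$. Hence $F(K)=\bigoplus F(K_i)\oplus Z$. On $Z$ the two maps agree because $f$ is multiplicative. This gives closure under sums.

Now let $g$ and $g'$ be good. Let $\delta\colon D_p(K\otimes K')\to D_pK\otimes D_pK'$ be the natural map, and let $\mu$ be the product of $B$. The product of an $E_\infty$-algebra is an $E_\infty$-map, so
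$$U_{gg'}-V_{gg'}=\mu\bigl((U_g-V_g)\otimes U_{g'}+V_g\otimes(U_{g'}-V_{g'})\bigr)\delta.$$
Both differences on the right factor through $\nu$. It therefore suffices to show that
$$(\nu\otimes U_{g'})\delta\kappa\qquad\text{and}\qquad(V_g\otimes\nu)\delta\kappa$$
vanish. Their targets are elementary, so we may check this after applying $h$.

The map $\delta$ sends $p$-fold products to tensors of $p$-fold products, and $\nu$ kills those. This settles $p$ odd. For $p=2$ there remain the classes
$$\delta Q_1(y\otimes y')=Q_1y\otimes y'^2+y^2\otimes Q_1y',$$
with exactly one of $y,y'$ odd. The first map sends this class to $\nu(Q_1y)\otimes(fg'y')^2$. If $y$ is odd the first factor is zero. If $y'$ is odd the second factor is zero, since $B$ is strict. The other map is treated symmetrically. ∎

**Corollary 4.6.** *Compatible maps commute with $\mathfrak P$ and kill $I(C)$. They are closed under tensor products, under precomposition with $E_\infty$-maps, and under postcomposition with maps of strict algebras.*

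*Proof.* Everything except the claim about tensor products follows from the definitions and (3). If $f$ and $f'$ are compatible, the inclusions of $C$ and $C'$ in $C\otimes C'$ are good for $f\otimes f'$. Their product is the identity, so Lemma 4.5 applies. ∎

### 4.3. The comparison map

**Theorem 4.7.** *Let $K$ be minimal, bounded below and of finite type, and let $C=\mathbb PK$.*

1. *There is a compatible, component-preserving map $f\colon C\to\Omega(K)$ which is the identity on $K$ and induces the quotient map of Lemma 3.3. It is split surjective, with elementary fibre $E$ satisfying $hE=I(C)$.*
2. *Two compatible maps from $C$ to a strict algebra are equal if they agree on $K$ and on $hC$.*

*Proof.* All choices below are made within components.

*Step 1: a quotient ring.* By Lemma 3.3, the ideal $I=I(C)$ is realized by an elementary summand $E$ of $C$. Let $\pi\colon C\to\bar C$ be the quotient. The fibre of $\pi\otimes\pi$ is elementary, with mod-$p$ homology $I\otimes hC+hC\otimes I$. By Lemma 4.1 the product of $C$ followed by $\pi$ vanishes on this fibre, so the product descends to $\bar C$. The ring axioms descend as well, because the tensor powers of $\pi$ are split surjective.

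*Step 2: an isomorphism $\sigma\colon\Omega\to\bar C$.* Each cell or Moore complex $M$ of $V$ has a map $g_M\colon M\to C$. It is the inclusion if $M\subset K$, and otherwise it is the map representing $\bar z_m$. We extend $\pi g_M$ to a ring map $\sigma_M\colon\operatorname{Sym}M\to\bar C$.

Suppose first that $M$ is not an even Moore complex. Then $M^{\otimes n}\to\operatorname{Sym}^nM$ has a section; for an odd Moore complex, send $ba^{n-1}$ to $b\otimes a^{\otimes(n-1)}$. Define $\sigma_M$ as this section followed by the $n$-fold product of $\pi g_M$.

Using Lemma 2.2 in the Moore case, $\sigma_M$ is multiplicative provided the image of the odd generator, if there is one, has square zero. The square is taken over $R$ for a cell, and over $\mathbb Z/p^r$ for $M(q,p^r)$. For $p$ odd it vanishes by graded commutativity. For $p=2$ it vanishes because, by Lemma 4.3, the product $M\otimes M\to\bar C$ factors through $\operatorname{Sym}^2M$.

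Now let $M=M(q,p^r)$ be even. The Moore complex $M_v=\operatorname{Sym}^{p^v}M$ has order $p^{r+v}$ and generators $b_v=b^{p^v}$, $a_v=b^{p^v-1}a$. Multiplication identifies $\operatorname{Sym}^pM_v$ with $M_{v+1}$. We therefore have maps
$$g_v=\mathfrak P^vg_M\colon M_v\to C.$$
Let $x_v,y_v\in H_*(\bar C;\mathbb Z/p^{r+v})$ be the images of $b_v,a_v$ under $\pi g_v$. By Lemma 4.3, after reducing coefficients to $\mathbb Z/p^{r+v}$,
$$x_{v+1}=x_v^p,\qquad y_{v+1}=x_v^{p-1}y_v.\tag{4}$$

For $n=p^vn'$ with $p\nmid n'$, define a chain map $\operatorname{Sym}^nM\to M_v^{\otimes n'}$ by
$$b^n\mapsto b_v^{\otimes n'},\qquad b^{n-1}a\mapsto\frac1{n'}\sum b_v\otimes\dots\otimes a_v\otimes\dots\otimes b_v.$$
Let $\sigma_M$ be this map followed by the $n'$-fold product of $\pi g_v$. Whenever $p^w$ divides $n$, equation (4) gives
$$\sigma_M(b^n)=x_w^{n/p^w},\qquad\sigma_M(b^{n-1}a)=x_w^{n/p^w-1}y_w\qquad\text{in }H_*(\bar C;\mathbb Z/p^{r+w}).\tag{5}$$

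To check multiplicativity on $\operatorname{Sym}^iM\otimes\operatorname{Sym}^{i'}M$, we may assume $i,i'\geq1$ and $w=v_p(i)\le v_p(i')$. By Lemma 2.2, a map out of this complex is determined by the images of $b^i\otimes b^{i'}$ and $b^i\otimes b^{i'-1}a$ in homology with coefficients in $\mathbb Z/p^{r+w}$. Since $p^w$ divides $i$, $i'$ and $i+i'$, equation (5) shows that the two maps to be compared agree on both classes.

The product of all the $\sigma_M$ is a ring map $\sigma\colon\Omega\to\bar C$. By Proposition 3.2 and Lemma 3.3, $h\sigma$ is an isomorphism. Each component has finite type, so $\sigma$ is an isomorphism. Put $f=\sigma^{-1}\pi$.

*Step 3: generating maps.* Consider the following maps into $C$:

* the unit and the maps $g_M$;
* their iterated Pontrjagin powers, for $M$ an even Moore complex;
* for $p=2$, the maps $M(2|w|+1,2)\to C$ representing $Q_1w$, where $w$ is an odd generator of $hC$.

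We claim that any saturated class $\mathcal G$ containing them contains $\mathrm{id}_C$. By construction $\sigma=\pi\tilde\sigma$ with $\tilde\sigma\in\mathcal G$, and $\tilde\sigma$ gives a splitting $C\cong\Omega\oplus E$. This proves the claim for $p$ odd.

For $p=2$, assume inductively that the inclusions of the components below $n$ lie in $\mathcal G$. Multiply them by maps of the third kind, and take the sum of the products landing in component $n$. The result is a map $T\to C_n$ in $\mathcal G$ whose image on $h$ is $I_n$. Since $I_n$ is projective, Lemma 4.1 shows that $E_n\to C_n$ factors through $T$. So the inclusion of $C_n$ lies in $\mathcal G$, and the claim follows.

*Step 4: compatibility.* By Lemma 4.5 and Step 3, it suffices to show that each generating map $g\colon M\to C$ is good. By Lemma 4.3 this amounts to
$$f\mathfrak Pg=\mathfrak P(fg).$$
The same lemma shows that these maps agree after composition with $M^{\otimes p}\to\operatorname{Sym}^pM$. That map is split surjective unless $M$ is an even Moore complex. In the remaining case $g$ is one of the $g_v$. By construction $fg_v$ and $fg_{v+1}$ are the inclusions of $M_v$ and $M_{v+1}$ in $\Omega$, so the equality holds. This proves statement 1.

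*Step 5: uniqueness.* Let $f_1,f_2$ be as in statement 2. The maps $g$ with $f_1g=f_2g$ form a saturated class. It contains the unit and the summands of $K$. By Lemma 4.1 it contains every map with elementary source, and by Corollary 4.6 it is closed under $\mathfrak P$. Step 3 gives $f_1=f_2$. ∎

**Corollary 4.8** (Lifting theorem). *Let $\varphi\colon\mathbb PK\to\mathbb PK_1\otimes\dots\otimes\mathbb PK_t$ be an $E_\infty$-map, with all complexes as in Theorem 4.7. Let $f'$ be the tensor product of the comparison maps of the $K_i$. Let $\tilde\varphi\colon\Omega(K)\to\bigotimes_i\Omega(K_i)$ be any map of differential graded algebras such that*

* *$\tilde\varphi|_K$ represents $f'\varphi|_K$, and*
* *$\tilde\varphi(z_m)$ reduces to $h(f'\varphi)(\bar z_m)$ for every non-exceptional upper column $m$.*

*Then $\tilde\varphi f=f'\varphi$ in $\mathcal D$.*

*Proof.* Both maps are compatible by Corollary 4.6, and they agree on $K$. On $h\mathbb PK$ they induce algebra maps which commute with $\beta$ and kill $I$. These agree on $hK$ and on the stated $\bar z_m$, hence also on the $\bar z_{m^-}$, and so everywhere. Apply Theorem 4.7(2). ∎

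### 4.4. Proofs of the main results

*Proof of Theorems 2.5 and 2.6.* Take $f$ from Theorem 4.7. By Proposition 3.2(5), Corollary 4.8 applies to the pairs $(\Delta_\cdot,\psi)$ and $(\Delta_\odot,\nabla)$. For $p$ odd we have $E=0$, and dualizing gives Theorem 2.6.

For $p=2$, both $f$ and $f\otimes f$ are split surjections with elementary fibres. By Lemma 4.1, a map into $\mathbb PK$ or $\mathbb PK\otimes\mathbb PK$ is therefore determined by its composite with $f$ or $f\otimes f$, together with its effect on $h$. ∎

*Proof of Theorem 2.7.* Interpret $\partial$ as the connecting map of $0\to R\xrightarrow{2}R\to\mathbb F_2\to0$, and embed $G$ by $f^*$. The stated relations then hold.

A splitting $\mathbb PK\cong\Omega\oplus E$ decomposes $\mathcal H$ into the mod-two cochains of $\Omega$ and $(hE)^\vee$, compatibly with $Sq^1$. The group presented in the theorem is thus $G\oplus\bigl((hE)^\vee/\operatorname{im}Sq^1\bigr)$. Since $E$ is elementary, $\partial$ maps the second summand isomorphically onto $H^*(E;R)$.

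Products on $G$ are given by Theorem 2.5. The other two formulas hold because $\partial$ commutes with chain maps and with external multiplication by $R$-valued classes, and because $\partial y$ reduces to $Sq^1y$. ∎

## 5. Further integral calculations

### 5.1. Closed formulas for symmetric groups

Let $X$ be a point. Let $\mathcal U$ consist of the column $1$ and the upper columns of even degree. At level $k\geq1$ these are as follows.

* For $p$ odd, they are the $\xi_1^{e_1}\cdots\xi_k^{e_k}\tau_S$ with $e_k>0$, $k\notin S$ and $|S|$ even.
* For $p=2$, they are the columns with $e_k$ even and, if $k\ge2$, with $e_{k-1}$ even.

Up to sign, $\mathcal U\cup\{0\}$ is closed under products. We take all the $c^m_{m',m''}$ in $\{0,\pm1\}$, lifting $1$ to $1$.

For a finitely supported function $\mathbf n\colon\mathcal U\to\mathbb N$, let $y_{\mathbf n}$ be the cochain dual to $\prod z_m^{n_m}$. It is a cocycle, since every boundary lies in the ideal generated by the $z_{m^-}$. By Proposition 2.8 the $y_{\mathbf n}$ generate independent cyclic summands of $\bigoplus_nH^*(\mathcal S_n;R)$. Apart from the unit classes, their orders are
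$$\min\{p^{1+v_p(n_m)}:m\ne1,\ n_m>0\}.$$
Put $Y(s)=\sum_{\mathbf n}y_{\mathbf n}\prod s_m^{n_m}$, where the $s_m$ are indeterminates.

**Corollary 5.1.** *With $\mathbb Z_{(p)}$ coefficients,*
$$Y(s)\odot Y(t)=Y(s+t),\qquad Y(s)\cdot Y(t)=Y(s*t),$$
*where*
$$(s*t)_m=\sum_{m',m''\in\mathcal U}c^m_{m',m''}\,s_{m'}^{\,p^{\ell(m)-\ell(m')}}\,t_{m''}^{\,p^{\ell(m)-\ell(m'')}}.$$

*Proof.* The series $Y(s)$ is the map of differential graded algebras $\Omega\to R[s]$ which sends $z_m$ to $s_m$ for $m\in\mathcal U$ and kills the other generators. So $(Y(s)\otimes Y(t))\psi$ is also a map of differential graded algebras. Its target is torsion-free with zero differential, so it kills each $z_{m^-}$. On the remaining generators it agrees with $Y(s*t)$ by (1). The argument for $\nabla$ is the same. ∎

One consequence is an integral form of the Dickson algebra.

**Corollary 5.2.** *For $N\ge1$, the ring $H^*(\mathcal S_{p^N};\mathbb Z_{(p)})$ contains*
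$$\mathbb Z_{(p)}[\zeta_1,\dots,\zeta_N]/(p^N\zeta_1,\ p^{N-1}\zeta_2,\ \dots,\ p\,\zeta_N),\qquad|\zeta_k|=2(p^N-p^{N-k}),$$
*as a subring and as an additive direct summand.*

*Proof.* For $m\in\mathcal U$ of level at most $N$ and free of $\tau$'s, let $[m]$ be dual to $z_m^{p^{N-\ell(m)}}$. Corollary 5.1, with one nonzero $s$ and one nonzero $t$, gives $[m']\cdot[m'']=[m'm'']$. Take $\zeta_k=[\xi_k]$ for $p$ odd, and $\zeta_k=[\xi_k^2]$ for $p=2$. Distinct monomials in the $\zeta_k$ generate independent summands, and a monomial with largest index $k$ has order $p^{N-k+1}$. ∎

### 5.2. Pointed extended powers and sign coefficients

Any chain map $K\to K'\otimes K''$ gives pairings of the corresponding spaces $\mathcal A_k$. Formula (1) then defines a map $\Omega(K)\to\Omega(K')\otimes\Omega(K'')$. By Proposition 3.2 and Corollary 4.8, it models $\mathbb PK\to\mathbb PK'\otimes\mathbb PK''$ in the sense of Theorem 2.5.

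For the reduced chains and reduced diagonal of a pointed space, this computes the reduced cohomology rings of $(E\mathcal S_n)_+\wedge_{\mathcal S_n}X^{\wedge n}$.

For the shifted diagonals $K[i+j]\to K[i]\otimes K[j]$, it computes the pairings of the Thom spaces of multiples of the permutation bundle over $\tilde D_nX$. Under the Thom isomorphisms, these are the cup products with coefficients in tensor powers of the sign representation over $R$. So the twisted calculation of [GSS24] lifts as well.

### 5.3. Free infinite loop spaces

Let $X$ be pointed, connected and of finite type. Write $K=Rz_1\oplus\tilde K$, where $z_1$ is the basepoint. Define an algebra map $\tilde\varphi\colon\Omega(K)\to\Omega(\tilde K)$ which sends $z_1$ to $1$, kills the generators $z_{\alpha\otimes1}$ of positive level, and fixes the others.

**Corollary 5.3.** *The descriptions of the cup product in Theorems 2.6 and 2.7 hold for $QX$, with $\Omega_n$ replaced by $\Omega(\tilde K)$, with $\mathcal H=H^*(QX;\mathbb F_2)$, and with diagonal $(\tilde\varphi\otimes\tilde\varphi)\psi|_{\Omega(\tilde K)}$.*

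*Proof.* The $E_\infty$-map $\bigsqcup_n\tilde D_nX\to QX$ induces $\varphi\colon\mathbb PK\to C_*(QX;R)$. Its restriction along $i\colon\mathbb P\tilde K\to\mathbb PK$ is a mod-$p$ homology isomorphism [CLM76, I.4.2]. Both sides have finite type, so this restriction is an equivalence. We use it to identify the target with $\mathbb P\tilde K$.

Then $\varphi i=\mathrm{id}$ and $\varphi(z_1)=1$. The map $h\varphi$ kills the positive-degree operations on $z_1$, because they vanish on the unit. By Corollary 4.8, $\varphi$ is modelled by $\tilde\varphi$, and $i$ by the inclusion. Since $\varphi$ comes from a map of spaces, the diagonal of $QX$ is $(\varphi\otimes\varphi)\Delta_\cdot i$. The proofs in Section 4.4 now apply unchanged. ∎
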